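\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}_V}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Hypothesis}
\numberwithin{equation}{section}

\begin{document}
\title[Ground states up to the critical coupling]{Maxwell--Schr\"odinger Ground States\\ up to the Critical Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Maxwell--Schr\"odinger energy of a spin-$\frac12$ electron in an external potential, which is the quasi-classical energy of non-relativistic QED. Breteaux, Faupin and Payet obtained a ground state under a binding condition and a smallness condition on the coupling constant $g$. We replace the latter by the optimal condition $|g|<g_c$, for larger classes of potentials and coupling functions. When the coupling function behaves like a power at infinity, in particular without ultraviolet cutoff, we express $g_c$ exactly through zero modes of the Pauli operator. Under a mild restriction on the repulsive part of the potential, $g_c$ is positive if and only if the attractive part satisfies a Morrey condition. At $|g|=g_c$, existence and collapse both occur. Finally, we settle the conjecture that there are exactly two ground states at small coupling. It holds whenever the lowest eigenvalue of an explicit $3\times3$ matrix is simple, and it fails for hydrogen, whose ground states form a sphere.
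\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper is about the ground states of a non-relativistic electron which moves in an external potential $V$ and interacts with the magnetic field that it generates. The energy of a spinor $u$ and a divergence-free vector potential $A$ is
\begin{equation}\label{eq:E}
\E_g(u,A)=\big\|\sigma\cdot(-i\nabla-g\,\hat\chi*A)u\big\|_{L^2}^2+\int_{\R^3}V|u|^2+\frac1{32\pi^3}\|\nabla A\|_{L^2}^2 ,
\end{equation}
where $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices, $g\in\R$, and the function $\chi$ weights the modes of the field. There is no ultraviolet cutoff when $\chi=1$. The functional \eqref{eq:E}, also called the Maxwell--Pauli energy, arises when the Pauli--Fierz Hamiltonian is evaluated on products of an electronic state and a coherent state \cite{BFP}. It also governs the quasi-classical limit of the ground state energy \cite{CFO}.

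Breteaux, Faupin and Payet \cite[Theorem 1.3]{BFP} proved that \eqref{eq:E} has a minimizer in the following setting. The potential is even, satisfies $V_-\le a\sqrt{-\Delta}+b$, and equals $V_1+V_2$ with $0\le V_1\in L^1_{\rm loc}$ and with $V_2\in L^{3/2}_{\rm loc}$ vanishing at infinity. The infimum of the energy is strictly smaller for $V$ than for $V_1$. Finally $\chi=\chi_1+\chi_2$ with $\chi_1/|k|\in L^2$ and
\begin{equation}\label{eq:small}
32\pi^3aC^2g^2\big\|\chi_2/|k|\big\|_{L^{3,\infty}}^2<1 ,
\end{equation}
where $C$ is a universal constant. They conjectured that there are exactly two minimizers, up to a phase, when $g$ is small \cite[Remark 1.8]{BFP}.

Some restriction on $g$ is unavoidable. For $\chi=1$ and $V=-Z/|x|$, Fr\"ohlich, Lieb and Loss \cite{FLL} found the threshold beyond which the energy is unbounded below. They characterized it through zero modes of the Pauli operator, whose existence is due to Loss and Yau \cite{LY}. Gontier and Lahbabi \cite{GL} obtained the threshold, with minimizers below it, for Coulomb molecules and crystals in reduced Hartree--Fock theory. The Coulomb case with $\chi=1$ of Theorems \ref{thm:exist} and \ref{thm:gc} below is thus not new. For other potentials, the results we know of are sufficient conditions for stability, such as \eqref{eq:small} or $V_-\in L^3$ \cite[Remark 1]{EFS}. The recent criteria for zero modes in \cite{FL,WZ} involve conformally invariant norms of the field rather than its energy.

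Here we determine the threshold for potentials whose singularities need not be isolated, homogeneous or of one sign, and for coupling functions that may decay or grow at infinity. This leads to a necessary and sufficient condition on $V$ for stability, and to ground states on the whole open interval of stability. We then examine the endpoint of this interval, and count the ground states at small coupling.

\medskip
\noindent\emph{Notations.}
We write $\|\cdot\|_r$ for the norm of $L^r(\R^3)$, $\|\cdot\|=\|\cdot\|_2$, and $L^{r,s}$ for the Lorentz spaces. We set $c_0=(32\pi^3)^{-1}$, $V_\pm=\max(\pm V,0)$, $\hat f(k)=\int e^{-ik\cdot x}f(x)\dd x$, $P=-i\nabla$ and
\[
D_a=\sigma\cdot(P-a).
\]
Recall that $\|D_0u\|=\|\nabla u\|$, and that $|(\sigma\cdot a)u|=|a||u|$ for real $a$. For $0<s<3/2$, $\A^s$ is the space of real divergence-free fields in $\dot H^s(\R^3)$, with norm $\|a\|_{\dot H^s}=\||P|^sa\|$, and $\A=\A^1$.

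A parameter $\beta\in(0,2)$ is fixed throughout, together with
\[
\nu=\frac{1+\beta}2,\qquad p=\frac6{1+\beta}\in(2,6),\qquad q=\frac6{2-\beta}.
\]
Thus $1/p+1/q=1/2$ and $\dot H^\nu\subset L^q$. The setting of \cite{BFP}, which includes $\chi=1$, corresponds to $\beta=\nu=1$, $p=3$, $q=6$. The positive constants $c_\beta$, $C_\beta$ depend only on $\beta$ and may change from line to line.

We fix smooth functions $0\le\eta,\tilde\eta\le1$ with $\eta^2+\tilde\eta^2=1$, $\eta=1$ on $B(0,1)$ and $\eta=0$ outside $B(0,2)$. We put $\eta_R=\eta(\cdot/R)$ and $\tilde\eta_R=\tilde\eta(\cdot/R)$.

\subsection{The electronic Hamiltonian}

\begin{assumption}[Conditions on $V$]\label{hV}
The potential $V$ belongs to $L^1_{\rm loc}(\R^3;\R)$, and $V_-\le\alpha(-\Delta)+C_V$ as forms on $H^1$, for some $0\le\alpha<1$ and $C_V\ge0$.
\end{assumption}

Let $\Q$ be the space of $u\in H^1(\R^3;\C^2)$ such that $\|u\|_{\Q}^2=\|u\|_{H^1}^2+\int V_+|u|^2$ is finite, and let
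\[
\U=\{u\in\Q:\|u\|=1\},\qquad h_V(u)=\|\nabla u\|^2+\int V|u|^2,\qquad \mu_V=\inf_{\U}h_V .
\]
Then $h_V(u)+(C_V+1)\|u\|^2$ is the square of an equivalent Hilbert norm on $\Q$, and $h_V$ is the form of $H_V=-\Delta+V$ acting on each component.

We measure the singularities of a function $F\ge0$ by its Morrey density
\begin{equation}\label{eq:Theta}
\Theta_\beta(F)=\limsup_{r\to0}\ \sup_{y\in\R^3}\ r^{\beta-3}\int_{B(y,r)}F\ \in[0,\infty].
\end{equation}
It vanishes on $L^{3/\beta}+L^\infty$, and it is positive and finite for $F=|x|^{-\beta}$. The next hypothesis is used only for the exact value of the threshold. It prevents very strong repulsive singularities from shielding the attractive ones.

\begin{assumption}[Repulsive part of $V$]\label{hW}
One has $V=W+U$ with $W\in L^1_{\rm loc}(\R^3;\R)$ and $\Theta_\beta(W_+)<\infty$. The function $U$ is bounded below on $\R^3$, and bounded on $\{x:\operatorname{dist}(x,\operatorname{supp}W)\le\delta\}$ for some $\delta>0$.
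\end{assumption}

This holds with $U=0$ whenever $V$ is bounded above. It also allows a compactly supported $W$ together with a locally bounded confining $U$. Note that $V_--W_-$ is bounded, so that $\Theta_\beta(V_-)=\Theta_\beta(W_-)$.

To count minimizers we need a spectral gap.

\begin{assumption}[Ground state of $H_V$]\label{hGS}
On $L^2(\R^3;\C)$, the number $\mu_V$ is an isolated simple eigenvalue of $H_V$, with normalized eigenfunction $u_V\ge0$.
\end{assumption}

In that case $\Pi_V$ denotes the orthogonal projection onto $\{u_V\xi:\xi\in\C^2\}$.

\subsection{The Maxwell--Schr\"odinger energy functional}

\begin{assumption}[Conditions on $\chi$]\label{hchi}
One has $\chi=\chi_1+\chi_2$, where $\chi_1,\chi_2$ are real and even, $\chi_1/|k|\in L^2$ and $\chi_2/|k|\in L^{p,\infty}$.
\end{assumption}

With the convention of \cite{BFP}, $\hat\chi*A$ stands for $A_\chi:=\chi(P)A$. Lemma \ref{lem:field} below shows that $\E_g$ is well defined on $\U\times\A$. We define the ground state energy, the critical coupling and the ionization threshold by
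\begin{gather*}
E_V(g)=\inf_{\U\times\A}\E_g,\qquad g_c=\sup\{g\ge0:E_V(g)>-\infty\}\in[0,\infty],\\
\Sigma_V(g)=\lim_{R\to\infty}\Sigma_{V,R}(g),\qquad
\Sigma_{V,R}(g)=\inf\{\E_g(u,A):(u,A)\in\U\times\A,\ u=0\text{ on }B(0,R)\}.
\end{gather*}
Clearly $E_V(g)\le\mu_V=E_V(0)$ and $E_V(g)\le\Sigma_{V,R}(g)\le\Sigma_V(g)$. The set of zero modes is
\[
\Z_\beta=\{(\psi,a)\in H^1(\R^3;\C^2)\times\A^\nu:\ \|\psi\|=1,\ D_a\psi=0\}.
\]
For such a pair $a\neq0$. With $W$ as in Hypothesis \ref{hW}, we set
\begin{equation}\label{eq:K}
K_\beta(W)=\sup_{(\psi,a)\in\Z_\beta}\ \frac1{\|a\|_{\dot H^\nu}^2}\ \limsup_{\ell\to0}\ \sup_{y\in\R^3}\Big(-\ell^\beta\int W(y+\ell x)|\psi(x)|^2\dd x\Big)_+ .
\end{equation}

\subsection{Main results}

The first two theorems together form our extension of \cite[Theorem 1.3]{BFP}.

\begin{theorem}[Existence of a ground state up to the critical coupling]\label{thm:exist}
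Assume Hypotheses \ref{hV} and \ref{hchi}. If $|g|>g_c$, then $E_V(g)=-\infty$. If $|g|<g_c$, then $E_V(g)$ is finite, and all minimizing sequences are relatively compact in $\Q\times\A$ if and only if
\begin{equation}\label{eq:bind}
E_V(g)<\Sigma_V(g).
\end{equation}
In that case $\E_g$ has a minimizer in $\U\times\A$. In particular, if $\mu_V<\liminf_{|x|\to\infty}V(x)$, there is a minimizer for every $|g|<g_c$.
\end{theorem}

\begin{theorem}[Value of the critical coupling]\label{thm:gc}
Assume Hypotheses \ref{hV} and \ref{hchi}. We use the conventions $1/0=\infty$ and $1/\infty=0$.
\begin{enumerate}
\item[(i)] If $\Theta_\beta(V_-)<\infty$, then $g_c^{-2}\le C_\beta\,\Theta_\beta(V_-)\,\|\chi_2/|k|\|_{L^{p,\infty}}^2$.
\item[(ii)] Assume also Hypothesis \ref{hW}, and that
\begin{equation}\label{eq:chiinf}
\lim_{|k|\to\infty}|k|^{\nu-1}|\chi(k)|=\chi_\infty\in(0,\infty).
\end{equation}
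Then
\begin{equation}\label{eq:gc}
g_c^{-2}=32\pi^3\chi_\infty^2\,K_\beta(W),
\end{equation}
and
\begin{equation}\label{eq:Kbounds}
c_\beta\Theta_\beta(V_-)-C_\beta\Theta_\beta(W_+)\le K_\beta(W)\le C_\beta\Theta_\beta(V_-).
\end{equation}
Hence $g_c>0$ if and only if $\Theta_\beta(V_-)<\infty$. When $\Theta_\beta(W_+)=0$, one has $g_c=\infty$ if and only if $\Theta_\beta(V_-)=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{thm:exist} contains \cite[Theorem 1.3]{BFP}. The assumptions made there imply Hypotheses \ref{hV} and \ref{hchi} with $\beta=1$. Condition \eqref{eq:small} is open in $g$ and makes the energy bounded below \cite[Lemma 3.5]{BFP}, so it implies $|g|<g_c$. Since $V_2$ vanishes at infinity, $\Sigma_V(g)\ge E_{V_1}(g)$, so the gap condition of \cite{BFP} implies \eqref{eq:bind}.
\end{remark}

\begin{remark}\label{rk:ex}
Here are some examples.
\begin{itemize}
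\item If $W$ is homogeneous of degree $-\beta$, the translation invariance of $\Z_\beta$ gives $K_\beta(W)=\sup_{\Z_\beta}\|a\|_{\dot H^\nu}^{-2}(-\int W|\psi|^2)_+$. For $\chi=1$ and $W=-Z/|x|$, \eqref{eq:gc} is then the formula of \cite{FLL}.
\item Let $\chi=1$ and $V=|x|^2-(x_1^2+x_2^2)^{-1/2}\one_{|x|<1}$, which is singular along a segment. Then $0<g_c<\infty$. There is a ground state for $|g|<g_c$ and none for $|g|>g_c$.
\item Let $\chi=1$ and $V=|x|^2-f(x_1)\one_{|x|<1}$, with any $0\le f\in L^1(\R)$. Then $\Theta_1(V_-)=0$, Hypothesis \ref{hV} follows from Lemma \ref{lem:trace}, and there is a ground state for every $g$. Here $V_-$ need not belong to any $L^r_{\rm loc}$ with $r>1$.
\item Let $\chi=(1+|k|)^{(1-\beta)/2}$ and $V=-|x|^{-\gamma}$ with $0<\gamma<2$. Then $g_c=\infty$ if $\gamma<\beta$, $0<g_c<\infty$ if $\gamma=\beta$, and $g_c=0$ if $\gamma>\beta$.
\end{itemize}
\end{remark}

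The proof of Theorem \ref{thm:exist} is short. It combines the monotonicity of the energy in the coupling, used also in \cite{GL}, with the localization argument of \cite{BFP}. The main work is the proof of \eqref{eq:gc}. As in \cite{FLL}, we blow up a collapsing sequence and obtain approximate zero modes. In contrast with the Coulomb case, the rescaled potentials need not converge or decay, and the electron may split among arbitrarily many singularities. We never take a limit of the potentials. Instead we maximize the attraction over all sequences of approximate zero modes, and show that removing one true zero mode from an almost optimal sequence removes a definite amount of mass. This is a version of the concentration arguments of Lieb \cite{Lieb} and Lions \cite{Lions}.

Our next result shows that the leading singularity of $V$ does not determine what happens at $|g|=g_c$.

\begin{proposition}[The critical case]\label{prop:end}
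Let $\chi=1$ and let $g_*\in(0,\infty)$ be the critical coupling of $-1/|x|$. There is a non-decreasing function $\tau:(0,\infty)\to[0,\frac12]$ with $\tau(0+)=0$ such that the two potentials
\[
V^\pm(x)=-\frac1{|x|}\pm\frac{\tau(|x|)}{|x|}
\]
have critical coupling $g_*$, and such that $\E_{g_*}$ has a minimizer for $V^+$ but is unbounded below for $V^-$.
\end{proposition}

We do not decide the critical case for the pure Coulomb potential.

We turn to the number of ground states. Under Hypothesis \ref{hGS}, let $\rho=u_V^2$ and let $m_1\le m_2\le m_3$ be the eigenvalues of the matrix
\[
\M_{ij}=\int_{\R^3}\chi(k)^2|\hat\rho(k)|^2\,\frac{k_ik_j}{|k|^2}\dd k .
\]
The convergence of this integral is checked in Section \ref{sec:count}. If $\Pi_Vu=c\,u_V\xi$ with $c>0$ and $|\xi|=1$, we call $\omega=\langle\xi,\sigma\xi\rangle\in\mathbb S^2$ the spin direction of $u$.

\begin{theorem}[The set of ground states at small coupling]\label{thm:count}
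Assume Hypotheses \ref{hV}, \ref{hGS} and \ref{hchi}, and that $g_c>0$. There is $g_0>0$ such that, for $0<|g|<g_0$, minimizers of $\E_g$ exist, each is determined by its spin direction up to a constant phase in $u$, and
\begin{equation}\label{eq:exp}
E_V(g)=\mu_V-(m_2+m_3)g^2+O(g^4).
\end{equation}
Let $\Omega_g\subset\mathbb S^2$ be the set of spin directions of minimizers.
\begin{enumerate}
\item[(i)] If $m_1<m_2$, then $\Omega_g$ consists of two antipodal points. Thus there are exactly two minimizers up to a phase.
\item[(ii)] If $V$ and $\chi$ are invariant under the rotations about an axis and $m_1=m_2<m_3$, then $\Omega_g$ is the great circle orthogonal to this axis.
\item[(iii)] If $V$ and $\chi$ are radial, then $\Omega_g=\mathbb S^2$, and the minimizer is unique up to a phase and a rotation.
\end{enumerate}
\end{theorem}

\begin{remark}
The conjecture of \cite{BFP} is therefore true in case {\rm(i)} and false in cases {\rm(ii)} and {\rm(iii)}. Case {\rm(iii)} includes hydrogen. All three cases occur for $\chi=1$ and $V=\sum_j\alpha_j^2x_j^2$ with $\alpha_j>0$. Indeed $|\hat\rho|^2=\exp(-\sum_jk_j^2/2\alpha_j)$, so $\M$ is diagonal, and exchanging $k_i$ with $k_j$ shows that $\M_{ii}-\M_{jj}$ has the sign of $\alpha_i-\alpha_j$.
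\end{remark}

\begin{remark}
In the radial case $m_2+m_3=\frac{16}3\pi^3\|\chi(P)\rho\|^2$. An expansion of this type is given in \cite[Proposition 1.9]{BFP}. The coefficient printed in the arXiv version differs from ours in size and sign; note that $E_V(g)\le\mu_V$.
\end{remark}

\subsection{Organisation of the paper}
Section \ref{sec:prelim} contains the inequalities that we need. Theorems \ref{thm:exist} and \ref{thm:gc} are proved in Sections \ref{sec:exist} and \ref{sec:gc}, Proposition \ref{prop:end} in Section \ref{sec:end}, and Theorem \ref{thm:count} in Section \ref{sec:count}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Estimates on the electronic part}

We start with a multiplicative trace inequality of Maz'ya's type \cite[Section 1.4]{Mazya}, for which we include a proof.

\begin{lemma}[Trace inequality]\label{lem:trace}
Let $F\ge0$ and $\Theta_\beta(F)<M<\infty$. There is $r_0>0$ such that, for all $u\in H^1$, $y\in\R^3$ and $\ell>0$,
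\begin{equation}\label{eq:trace}
\ell^\beta\int F(y+\ell x)|u(x)|^2\dd x\le C_\beta M\Big(\|u\|^{2-\beta}\|\nabla u\|^\beta+(\ell/r_0)^\beta\|u\|^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Choose $r_0$ such that $\int_{B(z,r)}F\le Mr^{3-\beta}$ for all $z$ and all $r\le r_0$. By a change of variables it suffices to treat $y=0$, $\ell=1$ and $\|u\|=1$.

Let $\phi$ be an even Schwartz function with $\hat\phi=1$ on the unit ball, and let $\phi_N=N^3\phi(N\cdot)$ with $N\ge1/r_0$. Covering $\R^3$ by a lattice of balls of radius $1/N$ gives $\|F*|\phi_N|\|_\infty\le CMN^\beta$. If $\hat v$ is supported in $\{|k|\le N\}$, then $v=\phi_N*v$, so that $|v|^2\le\|\phi\|_1\,|\phi_N|*|v|^2$ and
\[
\|F^{1/2}v\|\le CM^{1/2}N^{\beta/2}\|v\|.
\]
Now take $N=\max(1/r_0,\|\nabla u\|)$. Write $u=\sum_{j\ge0}u_j$, with $u_0=\one_{|P|\le N}u$ and $u_j=\one_{2^{j-1}N<|P|\le2^jN}u$ for $j\ge1$. Then $\|u_j\|\le2^{1-j}$, and therefore
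\[
\|F^{1/2}u\|\le CM^{1/2}N^{\beta/2}\sum_{j\ge0}2^{j(\beta/2-1)} .
\]
The series converges because $\beta<2$.
\end{proof}

We also use the IMS formula. Expanding $D_a(\theta u)=\theta D_au-i(\sigma\cdot\nabla\theta)u$ for $\theta=\eta_R$ and $\theta=\tilde\eta_R$, and using $\eta_R\nabla\eta_R+\tilde\eta_R\nabla\tilde\eta_R=0$, we get
\begin{equation}\label{eq:IMS}
\|D_au\|^2\ge\|D_a(\eta_Ru)\|^2+\|D_a(\tilde\eta_Ru)\|^2-CR^{-2}\|u\|^2 .
\end{equation}

\subsection{Functional inequalities for the field}

By the H\"older and Gagliardo--Nirenberg inequalities,
\begin{equation}\label{eq:GN}
\|au\|\le\|a\|_q\|u\|_p,\qquad \|u\|_p\le C_\beta\|u\|^{\beta/2}\|\nabla u\|^{1-\beta/2}.
\end{equation}
Let $a=a_1+a_2$ be a real field. We insert \eqref{eq:GN} into $\|\nabla u\|\le\|D_au\|+\|au\|$ and apply Young's inequality. This gives, for $u\in H^1$ with $\|u\|\le1$,
\begin{equation}\label{eq:grad}
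\|\nabla u\|\le2\|D_au\|+2\|a_1\|_\infty+C_\beta\|a_2\|_q^{2/\beta}.
\end{equation}
The use of Lorentz spaces in the next lemma follows \cite[Lemma 2.4]{BFP}.

\begin{lemma}\label{lem:field}
Let $\zeta=\zeta_1+\zeta_2$ with $\zeta_1\in L^2$ and $\zeta_2\in L^{p,\infty}$. For $f\in L^2$,
\[
\|\zeta_1(P)f\|_\infty\le\|\zeta_1\|\,\|f\|,\qquad\|\zeta_2(P)f\|_q\le C_\beta\|\zeta_2\|_{L^{p,\infty}}\|f\|.
\]
For every $u\in H^1$, the map $f\mapsto u\,\zeta(P)f$ is compact from $L^2$ to $L^2$.
\end{lemma}

\begin{proof}
The first bound is the Cauchy--Schwarz inequality. H\"older's inequality in Lorentz spaces bounds $\zeta_2\hat f$ in $L^{q',2}$, where $1/q'=1/p+1/2$. By real interpolation, the inverse Fourier transform maps $L^{q',2}$ continuously into $L^{q,2}\subset L^q$; see \cite[Section 1.4]{Grafakos}. This is the second bound.

By \eqref{eq:GN}, the operator $u\,\zeta(P)$ has norm at most $C\|u\|_{H^1}$. To prove compactness we may thus assume that $u\in C_c^\infty$. Since $p>2$, the function $\zeta^\varepsilon=\zeta_1+\zeta_2\one_{|\zeta_2|>\varepsilon}$ is in $L^2$. Hence $u\,\zeta^\varepsilon(P)$ is Hilbert--Schmidt, and it differs from $u\,\zeta(P)$ by at most $\varepsilon\|u\|_\infty$ in norm.
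\end{proof}

We apply the lemma with $\zeta=\chi/|k|$ and with $\zeta=|k|^{-\nu}\in L^{p,\infty}$. For fixed $u\in H^1$, the maps $A\mapsto A_\chi u$ on $\A$ and $a\mapsto au$ on $\A^\nu$ are then compact with values in $L^2$. Moreover,
\begin{equation}\label{eq:Au}
\|A_\chi u\|\le C_\chi\|\nabla A\|\,\|u\|^{\beta/2}\|u\|_{H^1}^{1-\beta/2}.
\end{equation}

\section{Proofs of the main results}

\subsection{Coercivity and existence of a minimizer}\label{sec:exist}

Hypotheses \ref{hV} and \ref{hchi} are in force. Expanding the square in \eqref{eq:E} gives
\begin{equation}\label{eq:expand}
\begin{gathered}
\E_g(u,A)=h_V(u)+c_0\|\nabla A\|^2-gJ(u,A)+g^2\|A_\chi u\|^2,\\
J(u,A)=2\operatorname{Re}\langle D_0u,(\sigma\cdot A_\chi)u\rangle .
\end{gathered}
\end{equation}
By \eqref{eq:Au}, $|J(u,A)|\le C\|\nabla A\|\|u\|_{H^1}^{2-\beta/2}$ on $\U\times\A$. Hence, for every $L>0$,
\begin{equation}\label{eq:coer}
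\E_g(u,A)\ge\frac{1-\alpha}2\|u\|_{\Q}^2-C_L\qquad\text{if }u\in\U,\ |g|\le L,\ \|\nabla A\|\le L .
\end{equation}

\begin{lemma}[Compactness]\label{lem:compact}
Let $g\in\R$ satisfy \eqref{eq:bind}, and let $(u_n,A_n)$ be a minimizing sequence with $(A_n)$ bounded in $\A$. Then $E_V(g)$ is finite, and a subsequence converges in $\Q\times\A$ to a minimizer.
\end{lemma}

\begin{proof}
By \eqref{eq:coer}, $E=E_V(g)$ is finite and $(u_n)$ is bounded in $\Q$. Along a subsequence, $(u_n,A_n)\rightharpoonup(u,A)$ in $\Q\times\A$. There is $d>0$ such that $\Sigma_{V,R}(g)\ge E+d$ for large $R$. We use \eqref{eq:IMS} and split the field energy in the proportions $\|\eta_Ru_n\|^2$ and $\|\tilde\eta_Ru_n\|^2$. This gives
\[
\E_g(u_n,A_n)\ge E\|\eta_Ru_n\|^2+(E+d)\|\tilde\eta_Ru_n\|^2-CR^{-2},
\]
so that $\limsup_n\|\tilde\eta_Ru_n\|^2\le C/(dR^2)$. With Rellich's theorem we conclude that $u_n\to u$ in $L^2$. In particular $u\in\U$.

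By \eqref{eq:Au}, $(A_n)_\chi(u_n-u)\to0$ in $L^2$. By Lemma \ref{lem:field}, $(A_n)_\chi u\to A_\chi u$ in $L^2$. The last two terms in \eqref{eq:expand} therefore converge to their values at $(u,A)$. After adding $(C_V+1)\|u_n\|^2$, the first two terms form the square of a Hilbert norm on $\Q\times\A$. Weak lower semicontinuity gives $\E_g(u,A)\le E$, so $(u,A)$ is a minimizer. The norms then converge, and the convergence is strong.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
For $g_1\neq0$ we have the identity
\begin{equation}\label{eq:mono}
\E_g(u,A)=\E_{g_1}\Big(u,\frac g{g_1}A\Big)+c_0\Big(1-\frac{g^2}{g_1^2}\Big)\|\nabla A\|^2 .
\end{equation}
It shows that $E_V$ is even and non-increasing in $|g|$. Thus $E_V(g)$ is finite for $|g|<g_c$ and equals $-\infty$ for $|g|>g_c$.

Let $|g|<g_1<g_c$. The first term on the right of \eqref{eq:mono} is at least $E_V(g_1)$, so the fields of a minimizing sequence for $\E_g$ are bounded. If \eqref{eq:bind} holds, Lemma \ref{lem:compact} applies. If \eqref{eq:bind} fails, then $\Sigma_{V,R}(g)=E_V(g)$ for all $R$. There is then a minimizing sequence with $u_n=0$ on $B(0,n)$, and it has no convergent subsequence. The last assertion follows from $E_V(g)\le\mu_V$ and $\Sigma_V(g)\ge\liminf_{|x|\to\infty}V(x)$.
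\end{proof}

\subsection{The critical coupling}\label{sec:gc}

\begin{proof}[Proof of Theorem \ref{thm:gc}(i)]
Let $M>\Theta_\beta(V_-)$, $N_1=\|\chi_1/|k|\|$ and $N_2=\|\chi_2/|k|\|_{L^{p,\infty}}$. Lemmas \ref{lem:trace} and \ref{lem:field} and \eqref{eq:grad} give, on $\U\times\A$,
\[
\int V_-|u|^2\le C_\beta M\Big(\|D_{gA_\chi}u\|^\beta+\big(|g|N_1\|\nabla A\|\big)^\beta+g^2N_2^2\|\nabla A\|^2+r_0^{-\beta}\Big).
\]
Since $\beta<2$, the energy is bounded below as soon as $C_\beta Mg^2N_2^2<c_0$. Now let $M$ decrease to $\Theta_\beta(V_-)$.
\end{proof}

\begin{lemma}\label{lem:K}
Under Hypotheses \ref{hV} and \ref{hW}, the bounds \eqref{eq:Kbounds} hold.
\end{lemma}

\begin{proof}
For $(\psi,a)\in\Z_\beta$, \eqref{eq:grad} and Sobolev's inequality give $\|\nabla\psi\|^\beta\le C_\beta\|a\|_{\dot H^\nu}^2$. The upper bound then follows from \eqref{eq:trace} with $F=W_-$.

For the lower bound we use the zero mode of Loss and Yau \cite{LY}. For a unit vector $\xi\in\C^2$, the spinor $\psi=\pi^{-1}(1+|x|^2)^{-3/2}(1+i\sigma\cdot x)\xi$ is normalized and solves $D_0\psi=3(1+|x|^2)^{-1}\psi$. Hence $D_{\tilde a}\psi=0$ for
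\[
\tilde a=\frac{3}{1+|x|^2}\,\frac{\langle\psi,\sigma\psi\rangle_{\C^2}}{|\psi|^2},
\]
and this field lies in every $H^m$. Let $\tilde a=a_0+\nabla\vartheta$ be its Helmholtz decomposition, and let $\psi_0=e^{-i\vartheta}\psi$. Both parts of $\tilde a$ lie in every $H^m$, so $(\psi_0,a_0)\in\Z_\beta$. Since $|\psi_0|\ge(2\pi)^{-1}$ on the unit ball,
\[
\ell^\beta\int W_-(y+\ell x)|\psi_0(x)|^2\dd x\ge\frac{\ell^{\beta-3}}{4\pi^2}\int_{B(y,\ell)}W_- .
\]
By \eqref{eq:trace}, the left side with $W_+$ in place of $W_-$ is at most $C_\beta\Theta_\beta(W_+)+o(1)$ as $\ell\to0$, uniformly in $y$. This proves the lower bound, also when $\Theta_\beta(W_-)=\infty$.
\end{proof}

The next proposition is the central step. We allow any positive coefficient in front of the kinetic energy, in order to absorb the low frequencies of the field later on.

\begin{proposition}[Stability]\label{prop:stab}
Let $\Theta_\beta(|W|)<\infty$, $t>0$ and $\kappa>K:=K_\beta(W)$. Then
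\[
\mathcal G(u,a)=t\|D_au\|^2+\int W|u|^2+\kappa\|a\|_{\dot H^\nu}^2
\]
is bounded below on $\{u\in H^1:\|u\|=1\}\times\A^\nu$.
\end{proposition}

\begin{proof}
Suppose that $\mathcal G(u_n,a_n)\to-\infty$. We may assume that $\mathcal G(u_n,a_n)\le0$ for all $n$.

\emph{Step 1: Rescaling.} Let $\lambda_n=\|a_n\|_{\dot H^\nu}^2$. By \eqref{eq:trace} and \eqref{eq:grad}, we have $\int|W||u_n|^2\le C(\|D_{a_n}u_n\|^\beta+\lambda_n+1)$. Therefore
\[
\mathcal G(u_n,a_n)\ge\frac t2\|D_{a_n}u_n\|^2-C(\lambda_n+1).
\]
It follows that $\lambda_n\to\infty$. Dropping finitely many terms, we have $\lambda_n\ge1$ and $\|D_{a_n}u_n\|^2\le C\lambda_n$. Put $\ell_n=\lambda_n^{-1/\beta}$ and
\[
v_n=\ell_n^{3/2}u_n(\ell_n\cdot),\qquad b_n=\ell_na_n(\ell_n\cdot),\qquad W_n=\ell_n^\beta W(\ell_n\cdot),\qquad w_n(\phi)=-\int W_n|\phi|^2 .
\]
Then $\|v_n\|=\|b_n\|_{\dot H^\nu}=1$ and $\|D_{b_n}v_n\|^2\le C\ell_n^{2-\beta}\to0$. The inequality $\mathcal G(u_n,a_n)\le0$ gives $w_n(v_n)\ge\kappa$. Moreover, by \eqref{eq:trace},
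\begin{equation}\label{eq:Nn}
N_n(\phi)^2:=\int|W_n||\phi|^2\le C\big(\|\phi\|^{2-\beta}\|\nabla\phi\|^\beta+\ell_n^\beta\|\phi\|^2\big).
\end{equation}

\emph{Step 2: The largest attraction.} Let $\mathcal S$ be the set of sequences $(\phi_n)$ in $H^1$ with $\|\phi_n\|\le1$ and $\|D_{b_n}\phi_n\|\to0$. By \eqref{eq:grad}, they all satisfy $\limsup_n\|\nabla\phi_n\|\le C_\beta$. Hence
\[
\gamma:=\sup_{(\phi_n)\in\mathcal S}\ \limsup_{n\to\infty}w_n(\phi_n)
\]
is finite, and $\gamma\ge\kappa$ by Step 1. By homogeneity, every sequence $(r_n)$ in $H^1$ which is bounded in $L^2$ and has $\|D_{b_n}r_n\|\to0$ satisfies
\begin{equation}\label{eq:hom}
\limsup_nw_n(r_n)\le\gamma\limsup_n\|r_n\|^2 .
\end{equation}
The same holds along any subsequence, since the missing terms can be set equal to zero. We shall prove that $\gamma\le K$, which is a contradiction.

\emph{Step 3: Extraction of a zero mode.} Let $0<\varepsilon<\kappa/2$. Choose $(\phi_n)\in\mathcal S$ and a subsequence along which $\lim w_n(\phi_n)\ge\gamma-\varepsilon\ge\kappa/2$. The constants $c_1,\dots,c_4>0$ below do not depend on $\varepsilon$.

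By \eqref{eq:Nn}, $\liminf\|\nabla\phi_n\|\ge c_1$. Since $\|\nabla\phi_n\|\le\|D_{b_n}\phi_n\|+C_\beta\|\phi_n\|_p$, we get $\liminf\|\phi_n\|_p\ge c_2$. Summing Sobolev's inequality over the unit cubes $Q$ of a tiling gives
\[
\|\phi_n\|_p^p\le C\|\phi_n\|_{H^1}^2\sup_Q\|\phi_n\|_{L^p(Q)}^{p-2}.
\]
Thus there are unit cubes $Q_n$, with centers $y_n$, such that $\liminf\|\phi_n\|_{L^p(Q_n)}\ge c_3$. Along a further subsequence,
\[
\phi_n(\cdot+y_n)\rightharpoonup\psi\ \text{ in }H^1,\qquad\tilde b_n:=b_n(\cdot+y_n)\rightharpoonup b\ \text{ in }\A^\nu,\qquad\|b\|_{\dot H^\nu}\le1 .
\]
Rellich's theorem gives $\|\psi\|_p\ge c_3$. As $\|\nabla\psi\|\le C_\beta$, it follows from \eqref{eq:GN} that
\[
m:=\|\psi\|^2\ge c_4 .
\]
By Lemma \ref{lem:field}, $D_{\tilde b_n}f\to D_bf$ in $L^2$ for every $f\in H^1$. For $f\in C_c^\infty$ this yields
\[
\langle D_bf,\psi\rangle=\lim_n\langle f,D_{\tilde b_n}\phi_n(\cdot+y_n)\rangle=0 .
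\]
Hence $(m^{-1/2}\psi,b)\in\Z_\beta$. Let $\psi_n=\psi(\cdot-y_n)$. Taking $f=\psi$ shows that $\|D_{b_n}\psi_n\|\to0$. The definition \eqref{eq:K}, with $\ell=\ell_n$ and $y=\ell_ny_n$, gives
\begin{equation}\label{eq:bubble}
\limsup_nw_n(\psi_n)\le mK\|b\|_{\dot H^\nu}^2\le mK .
\end{equation}

\emph{Step 4: The remainder.} Let $r_n=\phi_n-\psi_n$. Then $\|D_{b_n}r_n\|\to0$ and $r_n(\cdot+y_n)\rightharpoonup0$ in $H^1$, so that $\limsup\|r_n\|^2\le1-m$. With $\theta_n=\eta_R(\cdot-y_n)$, the Cauchy--Schwarz inequality gives
\[
\int|W_n||r_n||\psi_n|\le N_n(\theta_nr_n)N_n(\psi_n)+N_n(r_n)N_n\big((1-\theta_n)\psi_n\big).
\]
For fixed $R$, the first product tends to zero by \eqref{eq:Nn} and Rellich's theorem. The second is at most $C\|(1-\eta_R)\psi\|_{H^1}$, which tends to zero as $R\to\infty$. Therefore
\[
w_n(\phi_n)=w_n(\psi_n)+w_n(r_n)+o(1).
\]
Now \eqref{eq:hom} and \eqref{eq:bubble} yield $\gamma-\varepsilon\le mK+(1-m)\gamma$, and so $\gamma-K\le\varepsilon/c_4$. Letting $\varepsilon\to0$ gives $\gamma\le K$.
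\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gc}(ii)]
In view of Lemma \ref{lem:K}, only \eqref{eq:gc} remains to be proved. Write $K=K_\beta(W)$ and let $g>0$. Given $\varepsilon\in(0,1)$, choose $\Lambda$ such that
\[
(1-\varepsilon)\chi_\infty\le|k|^{\nu-1}|\chi(k)|\le(1+\varepsilon)\chi_\infty\qquad\text{for }|k|>\Lambda,
\]
and set $\kappa_\pm=c_0\big((1\pm\varepsilon)\chi_\infty g\big)^{-2}$. For a field $f$ we write $f^<=\one_{|P|\le\Lambda}f$ and $f^>=f-f^<$.

\emph{Stability when $c_0(\chi_\infty g)^{-2}>K$.} Here $K$ is finite, so $\Theta_\beta(|W|)<\infty$ by Lemma \ref{lem:K}. Choose $\varepsilon$ such that $\kappa_+>K$. For $A\in\A$, put $a=gA_\chi^>$ and $a'=gA_\chi^<$. Since $\chi/|k|\in L^2_{\rm loc}$,
\[
\kappa_+\|a\|_{\dot H^\nu}^2\le c_0\|\nabla A^>\|^2,\qquad\|a'\|_\infty^2\le C_1\|\nabla A^<\|^2,
\]
with $C_1$ independent of $A$. For $0<t\le1/2$ and $u\in\U$ we have
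\[
\|D_{a+a'}u\|^2\ge t\|D_au\|^2-2t\|a'\|_\infty^2 .
\]
Taking also $2tC_1\le c_0$, we obtain $\E_g(u,A)\ge\mathcal G(u,a)+\inf U$. By Proposition \ref{prop:stab}, $E_V(g)>-\infty$.

\emph{Instability when $c_0(\chi_\infty g)^{-2}<K$.} Choose $\varepsilon$ and $\kappa$ such that $\kappa_-<\kappa<K$. By \eqref{eq:K}, there are $(\psi,a)\in\Z_\beta$, $\ell_n\to0$ and $y_n\in\R^3$ such that the zero modes
\[
\psi_n=\ell_n^{-3/2}\psi\Big(\frac{\cdot-y_n}{\ell_n}\Big),\qquad a_n=\ell_n^{-1}a\Big(\frac{\cdot-y_n}{\ell_n}\Big)
\]
satisfy $\int W|\psi_n|^2\le-\kappa\lambda_n$, where $\lambda_n=\|a_n\|_{\dot H^\nu}^2=\ell_n^{-\beta}\|a\|_{\dot H^\nu}^2\to\infty$. Define $A_n\in\A$ by $\hat A_n=(g\chi)^{-1}\one_{|k|>\Lambda}\hat a_n$. Then
\[
g(A_n)_\chi=a_n-a_n^<,\qquad c_0\|\nabla A_n\|^2\le\kappa_-\lambda_n .
\]
Since $|k|^{-\nu}\in L^2_{\rm loc}$,
\[
\|a_n^<\|_\infty^2\le C\|a_n^<\|_{\dot H^\nu}^2=C\ell_n^{-\beta}\big\|\one_{|P|\le\Lambda\ell_n}a\big\|_{\dot H^\nu}^2=o(\lambda_n).
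\]
Let $\theta=(1-\operatorname{dist}(\cdot,\operatorname{supp}W)/\delta)_+$ and $v_n=\theta\psi_n$. The function $\theta$ is Lipschitz and equals $1$ on $\operatorname{supp}W$, and $U$ is bounded on $\operatorname{supp}\theta$. Hence $v_n\in\Q$, $0<\|v_n\|\le1$, and
\[
\int V|v_n|^2\le-\kappa\lambda_n+C,\qquad\|D_{g(A_n)_\chi}v_n\|\le\delta^{-1}+\|a_n^<\|_\infty .
\]
The kinetic and potential energies of $v_n$ thus add up to at most $-\kappa\lambda_n+o(\lambda_n)$. This is negative for large $n$, so normalizing $v_n$ can only lower it. Consequently
\[
\E_g\big(v_n/\|v_n\|,A_n\big)\le(\kappa_--\kappa+o(1))\lambda_n\to-\infty .
\]
The two cases together give \eqref{eq:gc}.
\end{proof}

\subsection{The critical case}\label{sec:end}

\begin{proof}[Proof of Proposition \ref{prop:end}]
We take $\beta=1$. Let $V^0=-1/|x|$, $I(u)=\int|u|^2/|x|$ and
\[
K=K_1(V^0)=\sup_{(\psi,a)\in\Z_1}\frac{I(\psi)}{\|\nabla a\|^2}.
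\]
By Theorem \ref{thm:gc}, $0<K<\infty$ and $g_*^2=c_0/K$. For any $\tau$ as in the statement and any $r>0$, we have $\tau(|x|)/|x|\le\tau(r)/|x|+1/r$. Hence $\Theta_1(\tau(|x|)/|x|)=0$. By \eqref{eq:trace}, $K_1(V^\pm)=K$, so both potentials have critical coupling $g_*$. In terms of $a=g_*A$, the energy at $g=g_*$ is
\[
\mathcal G_V(u,a)=\|D_au\|^2+\int V|u|^2+K\lambda,\qquad\lambda=\|\nabla a\|^2 .
\]

\emph{Choice of $\tau$.} By Proposition \ref{prop:stab}, for each $\varepsilon>0$ there is $C_\varepsilon\ge0$ such that $\mathcal G_{V^0}\ge-\varepsilon\lambda-C_\varepsilon$. Thus $\mathcal G_{V^0}\ge-h(\lambda)$, where $h(\lambda)=1+\inf_\varepsilon(\varepsilon\lambda+C_\varepsilon)$ satisfies $1\le h(\lambda)=o(\lambda)$ as $\lambda\to\infty$.

Next choose $(\psi_j,a_j)\in\Z_1$ with $K\|\nabla a_j\|^2\le(1+j^{-2})I(\psi_j)$. After a dilation, $I(\psi_j)=j^3$. Choose $r_j\downarrow0$ such that $\int_{|x|>r_j}|\psi_j|^2/|x|\ge j^3/2$, and set
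\[
\tau(r)=\min\Big\{\frac12,\ \sup_{\lambda\ge r^{-1/2}}\Big(\frac{h(\lambda)}\lambda\Big)^{1/2}+\sup_{j:\,r_j\le r}\frac1j\Big\}.
\]
This function is non-decreasing and tends to $0$ as $r\to0$.

\emph{The potential $V^-$.} For $j\ge2$ we have $\tau(r_j)\ge1/j$. Hence $\mathcal G_{V^-}(\psi_j,a_j)\le j-j^2/2$, which tends to $-\infty$.

\emph{The potential $V^+$.} Suppose that $\|u\|=1$, $\mathcal G_{V^+}(u,a)\le0$ and $\lambda\ge1$. By Hardy's inequality and \eqref{eq:grad},
\[
\|D_au\|^2+K\lambda\le I(u)\le2\|\nabla u\|\le4\|D_au\|+C\lambda .
\]
Therefore $I(u)\ge K\lambda$ and $\|\nabla u\|\le C\lambda$. Hardy's inequality also gives
\[
\int_{|x|<\lambda^{-2}}\frac{|u|^2}{|x|}\le4\lambda^{-2}\|\nabla u\|^2\le C .
\]
For large $\lambda$ it follows that
\[
0\ge\mathcal G_{V^+}(u,a)\ge-h(\lambda)+\tau(\lambda^{-2})(K\lambda-C)\ge-h(\lambda)+\frac K2\big(\lambda h(\lambda)\big)^{1/2}.
\]
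The right side is positive for large $\lambda$. Hence $\lambda$ is bounded on the set $\{\mathcal G_{V^+}\le0\}$. Since $-1/|x|\le V^+\le-1/(2|x|)$, we have
\[
E_{V^+}(g_*)\le\mu_{V^+}<0\le\Sigma_{V^+}(g_*).
\]
Minimizing sequences thus have bounded fields, and Lemma \ref{lem:compact} provides a minimizer.
\end{proof}

\subsection{The set of minimizers at small coupling}\label{sec:count}

We use a Lyapunov--Schmidt reduction to the sphere of spin directions. The splitting of $u$ along $\Pi_V$ and the leading-order field already appear in \cite[Section 3.3]{BFP}.

\begin{proof}[Proof of Theorem \ref{thm:count}]
\emph{Step 1: Localization.} Consider the real Hilbert space $Y=\{\varphi\in\Q:\Pi_V\varphi=0\}\times\A$, with
\[
\|y\|_Y^2=h_V(\varphi)-\mu_V\|\varphi\|^2+c_0\|\nabla A\|^2,\qquad y=(\varphi,A).
\]
By Hypothesis \ref{hGS}, this norm is equivalent to that of $\Q\times\A$. Fix a closed ball $\mathcal B\subset Y$, centered at $0$, on which $\|\varphi\|\le1/2$. For $y\in\mathcal B$ and $\xi$ in the unit sphere $\mathbb S^3\subset\C^2$, put
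\[
u(\xi,\varphi)=(1-\|\varphi\|^2)^{1/2}u_V\xi+\varphi\in\U .
\]
By \eqref{eq:expand},
\begin{equation}\label{eq:G}
G(g,\xi,y):=\E_g(u(\xi,\varphi),A)=\mu_V+\|y\|_Y^2-g\,T(g,\xi,y),
\end{equation}
where $T=J(u,A)-g\|A_\chi u\|^2$ is evaluated at $u=u(\xi,\varphi)$.

Fix $0<g_1<g_c$. Let $|g|\le g_1/2$, and let $(u,A)\in\U\times\A$ satisfy $\E_g(u,A)\le\mu_V$. Such pairs exist, for instance $(u_V\xi,0)$. By \eqref{eq:mono} and \eqref{eq:coer}, they are bounded in $\Q\times\A$, uniformly in $g$. For $y=(u-\Pi_Vu,A)$, \eqref{eq:expand} then gives
\[
\|y\|_Y^2\le|gJ(u,A)|\le C|g| .
\]
So, for small $g$, all these pairs have the form $(u(\xi,\varphi),A)$ with $(\xi,y)\in\mathbb S^3\times\mathcal B$. Minimizing $\E_g$ is therefore the same as minimizing $G(g,\cdot,\cdot)$ over $\mathbb S^3\times\mathcal B$.

\emph{Step 2: Reduction.} By \eqref{eq:Au}, $J(u,A)$ and $\|A_\chi u\|^2$ are continuous real polynomials on $\Q\times\A$. Hence $T$ is smooth, and each of its derivatives is bounded on $[-1,1]\times\mathbb S^3\times\mathcal B$. For small $g$, the function $G(g,\xi,\cdot)$ is thus strictly convex on $\mathcal B$, and $y\mapsto\frac g2\nabla_yT(g,\xi,y)$ is a contraction of $\mathcal B$ into its interior. Its fixed point $y(g,\xi)=O(g)$ is the unique minimizer of $G(g,\xi,\cdot)$ on $\mathcal B$. It is smooth in $(g,\xi)$ by the implicit function theorem.

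The minimal value is unchanged when $\xi$ is multiplied by a phase. Through the Hopf map $\xi\mapsto\omega=\langle\xi,\sigma\xi\rangle$, it defines a smooth function
\[
e(g,\omega)=G(g,\xi,y(g,\xi)),\qquad\omega\in\mathbb S^2 .
\]
By Step 1, the minimizers of $\E_g$ modulo phases are in bijection, through their spin directions, with the minimum points of $e(g,\cdot)$. In particular minimizers exist.

\emph{Step 3: Symmetries.} Each of the following maps preserves $\mathcal B$. Changing $A$ into $-A$ shows that $e(-g,\omega)=e(g,\omega)$. Since $\sigma_2\overline{\sigma_j}\sigma_2=-\sigma_j$, the time reversal $(u,A)\mapsto(\sigma_2\bar u,-A)$ preserves $\E_g$ and reverses the spin direction. Thus
\begin{equation}\label{eq:anti}
e(g,-\omega)=e(g,\omega).
\end{equation}
Suppose that $V$ and $\chi$ are invariant under $R\in SO(3)$, and let $S\in SU(2)$ satisfy $S(\sigma\cdot v)S^*=\sigma\cdot Rv$ for all $v\in\R^3$. Then $u_V$ is invariant under $R$, and the map $(u,A)\mapsto(Su(R^{-1}\cdot),RA(R^{-1}\cdot))$ preserves $\E_g$. Hence
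\begin{equation}\label{eq:rot}
e(g,R\omega)=e(g,\omega).
\end{equation}

\emph{Step 4: Expansion.} We have $T(g,\xi,y)=J(u_V\xi,A)+O(\|y\|_Y^2)$ and $y(g,\xi)=O(g)$. By \eqref{eq:G},
\[
e(g,\omega)=\mu_V+g^2\min_{A\in\A}\big(c_0\|\nabla A\|^2-J(u_V\xi,A)\big)+O(|g|^3).
\]
Since $u_V$ is real, the identity $(\sigma\cdot v)(\sigma\cdot v')=v\cdot v'+i\sigma\cdot(v\wedge v')$ gives
\[
J(u_V\xi,A)=\int A_\chi\cdot(\nabla\rho\wedge\omega).
\]
This linear form is bounded on $\A$ by \eqref{eq:Au}, and $\nabla\rho\wedge\omega$ is real, integrable and divergence-free. Passing to Fourier variables, we find that the squared norm of the form is
\[
(2\pi)^{-3}\int\chi^2|\hat\rho|^2\,\frac{|k\wedge\omega|^2}{|k|^2}\dd k .
\]
Summing over an orthonormal basis of vectors $\omega$ shows that $\chi\hat\rho\in L^2$, so $\M$ is well defined. The above minimum is $-(4c_0)^{-1}=-(2\pi)^3$ times the squared norm, which equals $\omega\cdot\M\omega-\operatorname{tr}\M$. As $e$ is smooth and even in $g$, Taylor's formula gives
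\begin{equation}\label{eq:fg}
f_g(\omega):=\frac{e(g,\omega)-\mu_V}{g^2}+\operatorname{tr}\M=\omega\cdot\M\omega+O(g^2)\qquad\text{in }C^2(\mathbb S^2).
\end{equation}
Minimizing over $\omega$ proves \eqref{eq:exp}.

\emph{Step 5: Counting.} The set $\Omega_g$ consists of the minimum points of $f_g$.

In case (i), $\omega\cdot\M\omega$ has exactly two minimum points $\pm\omega_0$ on $\mathbb S^2$. Its Hessian there has the positive eigenvalues $2(m_2-m_1)$ and $2(m_3-m_1)$. By \eqref{eq:fg}, there are two fixed small caps around $\pm\omega_0$ which, for small $g$, contain $\Omega_g$ and on which $f_g$ is strictly geodesically convex. Each cap contains at most one point of $\Omega_g$, and by \eqref{eq:anti} it contains exactly one.

In case (ii), $\M$ commutes with the rotations about the axis, so the axis is the eigenspace of $m_3$. By \eqref{eq:anti} and \eqref{eq:rot}, $f_g$ is an even function of the latitude $s\in[-\pi/2,\pi/2]$ alone. It converges in $C^2$ to $m_1+(m_3-m_1)\sin^2s$ as $g\to0$. For small $g$, its minimum points thus lie in a fixed interval around $0$ on which it is even and strictly convex. So $s=0$ is the only one.

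In case (iii), $f_g$ is constant by \eqref{eq:rot}, so $\Omega_g=\mathbb S^2$. Rotations act transitively on spin directions, and hence on minimizers modulo phases.
\end{proof}

\end{document}
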